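# RIGHT-ANGLED MOUFANG TWINNINGS AND PERMUTATIONAL PRODUCTS

Claude

*Autonomous unpublished manuscript*

ABSTRACT.— *B. Rémy and M. Ronan proved that a right-angled Fuchsian building is one half of a Moufang twin building when its panels have the sizes of projective lines, over fields which may vary with the type. We give a short proof, valid for every right-angled Weyl group. The group is defined by a presentation. We show that the presentation does not collapse by letting the group act on the product of its Borel subgroup with finitely many projective lines.*

## Introduction

Twin root data were introduced by J. Tits [T3] to isolate the combinatorics that Kac-Moody groups share with reductive groups. A group with such a datum acts on a Moufang twin building, and it is natural to look for examples outside Kac-Moody theory. For trees, a construction was given by Tits [T2]. In dimension two, B. Rémy and M. Ronan [RR1] obtained examples with several ground fields, and deduced the existence of non-linear lattices. Their main construction theorem [RR1, 4.E.2] is the Fuchsian case of the statement below. General right-angled Weyl groups appear in the published version [RR2].

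THEOREM.— *Let $(W,S)$ be a right-angled Coxeter system of finite rank, and choose a field $\mathbf K_s$ for each $s\in S$. There is a twin root datum of type $(W,S)$ whose root groups of type $s$ are copies of $(\mathbf K_s,+)$, and in which the root groups of any prenilpotent pair commute. Consequently, a building of type $(W,S)$ whose panels of type $s$ have $1+|\mathbf K_s|$ chambers belongs to a Moufang twinning.*

What is new here is the proof. In the Fuchsian case our group is exactly that of [RR1], as we check in 3.C.

The argument of [RR1] has two substantial steps. First, an action of each Levi factor on a unipotent radical is prescribed by formulas on four kinds of generators. It is then checked against the multiplication of $\mathrm{SL}_2$, in five cases with subcases. Second, the amalgam of the resulting parabolic subgroups is controlled by means of non-positively curved complexes of groups and a theorem of D. Gaboriau and F. Paulin [GP]. A later construction by S. Bischof [Bi] allows non-trivial commutation relations, but only root groups of order 2. It builds a chamber system and verifies the braid relations on it.

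We replace both steps. We define the parabolic subgroups by presentations, so there is no action to verify. What remains is to see that they contain the Borel subgroup, and the Bruhat decomposition gives this through a single formula. Next, all the parabolic subgroups act on one set,
$$B\times\prod_{s\in S}\mathbb P^1(\mathbf K_s),$$
each of them freely, so they embed in their amalgam. No building, chamber system or curvature condition enters the construction of the twin root datum.

Several ingredients are borrowed. The relations, the signs attached to roots and the plan of amalgamating parabolic subgroups come from [RR1]. The shape of the presentation is that of Steinberg and Tits [T1]. For trees, the free product structure behind 2.B is made explicit by P. Abramenko and B. Rémy [AR, §2]. The action in 2.C adapts B. H. Neumann's permutational product of two groups [N].

Sect. 1 defines the group. Sect. 2 studies its parabolic subgroups and contains the two arguments just described. Sect. 3 proves the theorem, and Sect. 4 records how the non-linearity theorem of [RR1] is read off from the presentation. The results of [RR1, §1] on completions are independent of the construction, and we do not discuss them.

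## 1. Generators and relations

We fix the combinatorial notions, attach a type and a sign to each root, and write down the presentation.

**1.A** *Roots and twin root data.*— Throughout, $(W,S)$ is a right-angled Coxeter system with $S$ finite. We write $s\perp t$ when $s,t\in S$ are distinct and commute. A subset $J\subset S$, possibly empty, is *spherical* if its elements commute pairwise, that is, if $W_J=\langle J\rangle$ is finite.

The *roots* are the translates $wa_s$ of the sets $a_s=\{w\in W:\ell(sw)>\ell(w)\}$. They form a set $\Phi$, and the *positive* ones, those containing $1$, form $\Phi_+$. The complement of a root $a$ is a root $-a$. The *reflection* $wsw^{-1}$ of $a=wa_s$ determines the pair $\{a,-a\}$. Two distinct roots $a,b$ are *prenilpotent* if $a\cap b$ and $(-a)\cap(-b)$ are non-empty. They *cross* if all four sets $(\pm a)\cap(\pm b)$ are non-empty.

We use three textbook facts, valid in any Coxeter group [AB, Ch. 2–3].

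- Roots are convex, and two adjacent chambers are separated by exactly one wall. In particular, a positive root other than $a_s$ contains both $1$ and $s$, and $s$ permutes $\Phi_+\setminus\{a_s\}$.
- The reflections of two crossing roots generate a finite group.
- Every finite subgroup of $W$ is conjugate into a finite $W_J$.

If $s\perp t$, then $ta_s$ is a positive root with reflection $s$, so $ta_s=a_s$. Moreover $a_s$ and $a_t$ are then prenilpotent, since neither contains $st$.

DEFINITION.— *Let $\Lambda$ be a group with subgroups $T$ and $U_a$ $(a\in\Phi)$. Let $U_+$ and $U_-$ be generated by the $U_a$ with $a$ positive and negative, respectively. These groups form a* twin root datum *if the following hold.*

(TRD0) *Each $U_a$ is non-trivial and is normalized by $T$.*

(TRD1) *For $a,b$ prenilpotent, $[U_a,U_b]$ lies in the group generated by the $U_c$ with $c\ne a,b$, $c\supset a\cap b$ and $-c\supset(-a)\cap(-b)$.*

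(TRD2) *For $u\in U_{a_s}\setminus\{1\}$ there are unique $u',u''\in U_{-a_s}\setminus\{1\}$ such that $m(u)=u'uu''$ conjugates each $U_b$ onto $U_{sb}$. The coset $m(u)T$ depends only on $s$.*

(TRD3) *For each $s$, we have $U_{-a_s}\not\subset U_+$ and $U_{a_s}\not\subset U_-$.*

(TRD4) *The groups $T$ and $U_a$ generate $\Lambda$.*

**1.B** *Types and signs.*— Let $\chi_s:W\to\{\pm1\}$ be the character which is $-1$ on $s$ and $1$ on the other generators.

LEMMA/DEFINITION.— (i) *The* type *$\iota(a)=s$ and the* sign *$\epsilon(a)=\chi_s(w)$ of a root $a=wa_s$ are well defined.*

(ii) *If $a$ crosses $a_s$, then $\iota(a)\neq s$ and $sa=a$.*

*Proof.* (i). If $wa_s=a_{s'}$, then $wsw^{-1}=s'$, and applying $\chi_s$ gives $s'=s$. It remains to show that $wa_s=a_s$ implies $\chi_s(w)=1$. We argue by induction on $\ell(w)$.

For $w\ne1$, choose $t\in S$ with $w\notin a_t$. We have $w\in a_s$ and $ws\notin a_s$. Hence $t\neq s$, and the only wall between $w$ and $ws$ is that of $a_s$, so $ws\notin a_t$. The chambers $1,s,w,ws$ now show that $a_s$ and $a_t$ cross. Thus $s\perp t$, and the shorter element $tw$ fixes $a_s$. So $\chi_s(w)=\chi_s(tw)=1$.

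(ii). The homomorphism $(\chi_t)_{t\in S}$ is injective on each finite $W_J$, hence on each finite subgroup of $W$. Therefore $s$ and the reflection of $a$ commute and have different images. This gives $\iota(a)\ne s$ and $sa=\pm a$. Since $\epsilon(sa)=\epsilon(a)=-\epsilon(-a)$, we have $sa=a$. $\square$

**1.C** *Three properties of $\mathrm{SL}_2$.*— In $G_s=\mathrm{SL}_2(\mathbf K_s)$, let $U_s^+$ and $U_s^-$ be the upper and lower unitriangular groups, $H_s$ the diagonal group and $N_s$ the monomial group. The group $H_s$ normalizes $U_s^\pm$ and has index 2 in $N_s$. The elements of $N_s\setminus H_s$ exchange $U_s^+$ and $U_s^-$. We need the following properties, in which $\epsilon$ is either sign.

(SL1) For $u\in U_s^+\setminus\{1\}$, there is a unique pair $u',u''\in U_s^-$ such that $u'uu''$ exchanges $U_s^+$ and $U_s^-$. Both are non-trivial, and $u'uu''\in N_s\setminus H_s$.

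(SL2) $G_s=U_s^+N_sU_s^\epsilon$.

(SL3) If $x\in U_s^+$, $n\in N_s$ and $xn\in U_s^\epsilon$, then $n=1$.

In (SL1) the product must be antidiagonal, which determines $u'$ and $u''$. Property (SL2) is the Bruhat decomposition, together with its right translate by an element of $N_s\setminus H_s$. For (SL3), note that $xn$ and $n$ have the same lower right entry.

**1.D** *The group $\Lambda$.*— Let $N$ be the quotient of the free product of the $N_s$ by the relations $[H_s,N_t]=1$ for $s\ne t$, and $[N_s,N_t]=1$ for $s\perp t$. There are natural projections $N\to N_s$, written $n\mapsto n_s$. The $H_s$ generate a normal subgroup $T=\prod_sH_s$, and $N/T$ has the Coxeter presentation of $W$. We write $\bar n$ for the image of $n$ in $W$. Note that $n_s\in H_s$ if and only if $\chi_s(\bar n)=1$.

To a root $a$ of type $s$ we attach the group
$$E_a=\{a\}\times U_s^{\epsilon(a)}\simeq(\mathbf K_s,+),$$
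and we identify $E_{\pm a_s}$ with $U_s^\pm$. The group $N$ acts on the disjoint union of the $E_a$, through isomorphisms $E_a\to E_{\bar na}$, by
$$n\cdot(a,v)=(\bar na,\;n_svn_s^{-1}),\qquad s=\iota(a).$$

DEFINITION.— *The group $\Lambda$ is generated by the groups $G_s$ $(s\in S)$ and $E_a$ $(a\in\Phi)$, with $E_{\pm a_s}=U_s^\pm$, subject to the relations*

(R1) *$[H_s,G_t]=1$ for $s\neq t$, and $[G_s,G_t]=1$ for $s\perp t$;*

(R2) *$nun^{-1}=n\cdot u$ for $n\in N$ and $u\in E_a$;*

(R3) *$[E_a,E_b]=1$ for $a,b$ prenilpotent.*

*The* root group *$U_a$ is the image of $E_a$ in $\Lambda$.*

Here (R2) makes sense because (R1) provides a homomorphism $N\to\Lambda$. Most of the axioms are built into this definition. The work lies in showing that $\Lambda$ does not collapse, and above all in proving (TRD3).

## 2. Parabolic subgroups

We write $\Lambda$ as an amalgam of groups $P_J$, determine their structure, and prove that they embed in $\Lambda$.

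**2.A** *The amalgam.*— For a spherical subset $J$, set
$$L_J=\prod_{s\in J}G_s\times\prod_{s\notin J}H_s,\qquad N_J=\prod_{s\in J}N_s\times\prod_{s\notin J}H_s,\qquad U_J=\prod_{s\in J}U_s^+ .$$
We view $N_J$ as a subgroup of both $L_J$ and $N$. The set $\Phi^J=\Phi_+\setminus\{a_s:s\in J\}$ is stable under $W_J$.

DEFINITION.— *The group $P_J$ is generated by $L_J$ and the $E_a$ with $a\in\Phi^J$. Its relations are* (R2) *and* (R3), *restricted to $n\in N_J$ and to roots in $\Phi^J\cup\{\pm a_s:s\in J\}$.*

Those relations which involve no root of $\Phi^J$ already hold in $L_J$. For $I\subset J$ there is a natural homomorphism $P_I\to P_J$. The smallest of these groups is
$$B:=P_\varnothing=U\rtimes T,$$
where $U$ is generated by the $E_a$, $a\in\Phi_+$, subject only to (R3).

LEMMA.— *The natural map from $\Lambda'=\varinjlim P_J$ to $\Lambda$ is an isomorphism.*

*Proof.* The relations (R1) hold in $\Lambda'$, so $N$ maps to $\Lambda'$. We claim that $nun^{-1}=n\cdot u$ in $\Lambda'$ whenever $u\in E_a$ and both $a$ and $\bar na$ are positive.

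Write $n=m_k\cdots m_1h$ with $h\in T$, $m_i\in N_{s_i}\setminus H_{s_i}$ and $s_k\cdots s_1$ reduced. The minimal gallery $1,s_1,s_1s_2,\dots,\bar n^{-1}$ has its ends in $a$, so it lies in $a$. Hence all the roots $s_i\cdots s_1a$ are positive. The claim follows by applying (R2) successively in $B,P_{\{s_1\}},\dots,P_{\{s_k\}}$.

For any root $a$ and any $u\in E_a$, choose $n\in N$ with $\bar na$ positive, and set $\varphi(u)=n^{-1}(n\cdot u)n\in\Lambda'$. By the claim, this does not depend on $n$. Consequently $\varphi$ respects (R2), and it is the natural map on $E_a$ when $a$ is positive or $a=-a_s$. It respects (R3), because one element of $W$ makes both roots of a prenilpotent pair positive.

We thus obtain a homomorphism $\Lambda\to\Lambda'$. Both groups are generated by the $G_s$, on which the two composites are the identity. $\square$

**2.B** *Levi decomposition.*— Fix a spherical subset $J$. There is a natural homomorphism $U_J\to U$, which we omit from the notation.

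For $a\in\Phi^J$, let $Z_a<L_J$ be generated by those $U_s^\epsilon$, $s\in J$, for which $\epsilon a_s$ is prenilpotent with $a$. For $n\in N_J$ we have $nZ_an^{-1}=Z_{\bar na}$.

LEMMA.— (i) *If $a,b\in\Phi^J$ are equal or prenilpotent, then $L_J=U_JN_J(Z_a\cap Z_b)$.*

(ii) *Let $a\in\Phi^J$, $x\in U_J$ and $n\in N_J$. If $xn\in Z_a$, then $x(n\cdot u)x^{-1}=u$ in $U$ for all $u\in E_a$.*

*Proof.* (i). Take a chamber $w$ outside $a\cup b$. Given $s\in J$, choose $\epsilon$ with $w\notin\epsilon a_s$. The roots $a$ and $b$ contain both $1$ and $s$, and one of these two chambers lies in $\epsilon a_s$. So $\epsilon a_s$ is prenilpotent with $a$ and with $b$, and $U_s^\epsilon\subset Z_a\cap Z_b$. Now apply (SL2) in each factor.

(ii). It suffices to show that each component $n_s$ fixes $E_a$ pointwise and that each component $x_s$ centralizes $E_a$. For $s\notin J$ both are trivial. For $s\in J$, the proof of (i) leaves two cases.

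If exactly one root $\epsilon a_s$ is prenilpotent with $a$, then $x_sn_s\in U_s^\epsilon$. By (SL3) we have $n_s=1$. So either $x_s=1$, or $\epsilon=+$ and $x_s$ centralizes $E_a$ by (R3).

If both roots $\pm a_s$ are prenilpotent with $a$, then $a$ crosses $a_s$. The group $N_s$ fixes $E_a$ pointwise by Lemma 1.B (ii), and $x_s$ centralizes $E_a$ by (R3). $\square$

PROPOSITION.— *There is a decomposition $P_J=V\rtimes L_J$ such that the natural map $B\to P_J$ is an isomorphism onto $V\rtimes U_JT$, taking $U$ onto $V\rtimes U_J$.*

*Proof.* For any groups $L$ and $F$, the free product $L*F$ is the semidirect product of $L$ with the free product of the conjugates $gFg^{-1}$, $g\in L$. Apply this to $L=L_J$ and to the free product $F$ of the $E_a$, $a\in\Phi^J$. All the relators of $P_J$ lie in the normal factor.

Therefore $P_J=V\rtimes L_J$, where $V$ has generators $(g;u)=gug^{-1}$, for $g\in L_J$, $u\in E_a$, $a\in\Phi^J$, and the following defining relations:

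(V1) $u\mapsto(g;u)$ is a homomorphism on each $E_a$;

(V2) $(gn';u)=(g;n'\cdot u)$ for $n'\in N_J$;

(V3) $(gz;u)=(g;u)$ for $u\in E_a$ and $z\in Z_a$;

(V4) $(g;u)$ and $(g;v)$ commute for $u\in E_a$, $v\in E_b$ and $a,b$ prenilpotent.

It is enough to prove that the natural map $j:U\to V\rtimes U_J$ is bijective. Given $g\in L_J$ and $u\in E_a$, use part (i) of the lemma to write $g=xnz$ with $x\in U_J$, $n\in N_J$ and $z\in Z_a$. Set
$$\rho(g;u)=x\,(n\cdot u)\,x^{-1}\in U.\tag{$\star$}$$

This does not depend on the decomposition. Indeed, if also $g=x'n'z'$, then $(x'^{-1}x)(nn'^{-1})\in n'Z_an'^{-1}=Z_{\bar n'a}$. Part (ii) of the lemma, applied to $n'\cdot u$, then gives $x(n\cdot u)x^{-1}=x'(n'\cdot u)x'^{-1}$.

Clearly $\rho$ respects (V1) and (V3). For (V2), write $g=xnz$ with $z\in Z_{\bar n'a}$. Then $gn'=x(nn')(n'^{-1}zn')$ with $n'^{-1}zn'\in Z_a$, so both sides are sent to $x(nn'\cdot u)x^{-1}$. For (V4), part (i) lets us take $z\in Z_a\cap Z_b$. The same $x$ and $n$ then serve for $u$ and $v$, and $n\cdot u$ commutes with $n\cdot v$ in $U$.

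Thus $\rho$ is a homomorphism $V\to U$. By $(\star)$ it is $U_J$-equivariant, so it extends to $V\rtimes U_J\to U$. The composite $\rho\circ j$ fixes the generators of $U$. The composite $j\circ\rho$ fixes those of $V\rtimes U_J$, by (V2) and (V3). $\square$

REMARK.— For a tree and $J=\{s\}$, the picture is as follows (compare [AR, §2]). The kernel of $U\to U_s^+$ is a free product. One factor comes from the roots strictly containing $a_s$, and $|\mathbf K_s|$ conjugate factors come from the roots strictly containing $-a_s$. The group $G_s$ permutes these factors as it permutes the points of the projective line.

**2.C** *The permutational product.*— For each $s\in S$, choose a set $X_s$ of representatives for the cosets $U_s^+H_sg$ in $G_s$. It is in bijection with $\mathbb P^1(\mathbf K_s)$. By Proposition 2.B, every element of $P_J$ has a unique expression
$$b\prod_{s\in J}x_s,\qquad b\in B,\quad x_s\in X_s.$$
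The order of the $x_s$ does not matter, because they lie in different factors of $L_J$.

PROPOSITION.— *The group $\Lambda$ acts on $\Omega=B\times\prod_{s\in S}X_s$ in such a way that each $P_J$ acts freely. In particular, each map $P_J\to\Lambda$ is injective.*

*Proof.* The unique expression above identifies $\Omega$ with $P_J\times\prod_{s\notin J}X_s$. Let $P_J$ act by left multiplication on the first factor. This action is free.

Let $I\subset J$ and $p\in P_I$. The action of $p$ on a point $(b,(x_s))$ is read off from an equation
$$p\,b\prod_{s\in I}x_s=b'\prod_{s\in I}x'_s\quad\text{in }P_I .$$
Map this equation to $P_J$ and multiply it on the right by $\prod_{s\in J\setminus I}x_s$. The result says that the image of $p$ in $P_J$ moves the point in the same way. The actions are therefore compatible, and they define an action of $\varinjlim P_J=\Lambda$. $\square$

## 3. Twinning right-angled buildings

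We verify the axioms, pass to buildings, and compare our group with that of [RR1].

**3.A** *Verification of the axioms.*— By 2.C, we may regard the $P_J$, and hence $T$ and the $G_s$, as subgroups of $\Lambda$.

THEOREM.— *The triple $(\Lambda,\{U_a\}_{a\in\Phi},T)$ is a twin root datum of type $(W,S)$. Each $U_a$ is isomorphic to $(\mathbf K_{\iota(a)},+)$, and $[U_a,U_b]=1$ for $a,b$ prenilpotent.*

*Proof.* The group $E_{a_s}=U_s^+$ embeds in $\Lambda$, so by (R2) every $E_a$ does. Relation (R2) also shows that $T$ normalizes $U_a$, whence (TRD0). Axiom (TRD1) follows from (R3).

Axiom (TRD2) follows from (SL1) and (R2). For the uniqueness, note that $m(u)$ must in particular exchange the subgroups $U_s^\pm$ of $G_s$. Axiom (TRD4) holds because $G_s$ is generated by $H_s$ and $U_s^\pm$.

We turn to (TRD3). Inside $P_{\{s\}}=V\rtimes L_{\{s\}}$ we have $U_+=V\rtimes U_s^+$. So $U_+\cap G_s=U_s^+$, and $U_{-a_s}\not\subset U_+$.

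The other half comes from the symmetry of the presentation. For each $s$, let $\omega_s$ be the inner automorphism of $G_s$ defined by a fixed element of $N_s\setminus H_s$. Let $\omega$ act on $G_s$ as $\omega_s$, and send $(a,v)\in E_a$ to $(-a,\omega_{\iota(a)}(v))\in E_{-a}$. These rules agree on $U_s^\pm$, and they permute the relations in each of the families (R1), (R2), (R3). Hence $\omega$ is an automorphism of $\Lambda$ with $\omega(U_a)=U_{-a}$ for all $a$. Applying it gives $U_{a_s}\not\subset U_-$. $\square$

REMARK.— We used only the properties of $\mathrm{SL}_2$ listed in 1.C, together with $U_s^+\cap U_s^-=\{1\}$. They hold in every twin root datum of rank one, so the $G_s$ may be arbitrary groups with such a datum. For trees this generality goes back to [T2].

**3.B** *The buildings.*— As in [RR1], two general results translate the theorem into geometry.

- For any twin root datum of type $(W,S)$, the sets $\Lambda/TU_+$ and $\Lambda/TU_-$ are the chamber sets of a Moufang twin building of type $(W,S)$. Its panels of type $s$ have $1+|U_{a_s}|$ chambers [T3], [AB, Ch. 8].
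- Two buildings of the same right-angled type are isomorphic if, for each $s$, all their panels of type $s$ have one and the same cardinality. See [Bou] for locally finite Fuchsian buildings and [HP] in general.

Together with 3.A, these prove the theorem of the introduction. In particular, take for $W$ the reflection group of a regular right-angled hyperbolic $r$-gon, and take $\mathbf K_i=\mathbf F_{q_i}$.

COROLLARY.— *Let $r\geq5$, and let $\underline q=(q_i)_{i\in\mathbf Z/r}$ be any family of prime powers. The right-angled Fuchsian building $I_{r,1+\underline q}$, whose edges of type $i$ lie in $1+q_i$ chambers, belongs to a Moufang twinning.* $\square$

**3.C** *Comparison with the original construction.*— Theorem 4.E.2 of [RR1] concerns a specific amalgam. We check that, for $W$ as in the corollary and arbitrary fields, this amalgam is $\Lambda$. In $G_s$, put
$$u_+(k)=\begin{pmatrix}1&k\\0&1\end{pmatrix},\quad u_-(k)=\begin{pmatrix}1&0\\-k&1\end{pmatrix},\quad t_s(\lambda)=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\quad m_s(\lambda)=\begin{pmatrix}0&\lambda\\-\lambda^{-1}&0\end{pmatrix},$$
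and parametrize each $E_a$ by $u_a(k)=(a,u_{\epsilon(a)}(k))$.

For a positive root $a=wa_s$, the sign $\epsilon(a)$ is the parity of the number of walls of type $s$ between $1$ and $w$. Walls of the same type do not meet, so this is the sign $\epsilon_a$ of [RR1, 4.A]. Two positive roots are prenilpotent exactly when some chamber lies in neither, so $U$ is the group $U_+$ of [RR1, 4.B].

Let $e=\epsilon(a)$ if $\iota(a)=s$, and $e=0$ otherwise. Then (R2) reads
$$t_s(\lambda)u_a(k)t_s(\lambda)^{-1}=u_a(\lambda^{2e}k),\qquad m_s(\lambda)u_a(k)m_s(\lambda)^{-1}=u_{sa}(\lambda^{-2e}k).$$
These are formulas (3B1) and (3C3) of [RR1]. In particular the Borel subgroups agree.

By 2.B, the group $V$ is the normal closure in $U$ of the $E_a$, $a\in\Phi^J$, which is the unipotent radical used in [RR1]. The group $U_J$ acts on it by conjugation inside $U$, as in their (3C1) and (3C2). Their formula (3C4), for $a$ prenilpotent with $-a_s$, is $(\star)$ applied to
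$$m_s(\lambda)\,u_+(c)=u_+(-\lambda^2/c)\;t_s(-\lambda/c)\;u_-(-1/c)\qquad(c\neq0).$$
The formulas of [RR1, 4.C] are the same ones, conjugated by elements of $U_t^+$ with $t\perp s$, and such elements commute with $G_s$.

Hence the $P_J$ are the parabolic subgroups of [RR1, 4.D], with the same inclusions. By Lemma 2.A, $\Lambda$ is the group of [RR1, 4.E.1], and Theorem 3.A applies to it.

## 4. Non-linearity

We finish with the application [RR1, 5.B]. The argument is that of Rémy and Ronan, except that the free product it needs is visible in the presentation of $U$.

THEOREM.— *Let $W$ be the reflection group of a right-angled $r$-gon, $r\ge5$. Suppose that two of the fields, $\mathbf K_s$ and $\mathbf K_t$, have distinct positive characteristics $p$ and $p'$. Then every homomorphism from a chamber stabilizer in $\Lambda$ to a finite product of linear groups, over arbitrary fields, has infinite kernel.*

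*Proof.* By conjugation and the automorphism $\omega$, we may take the stabilizer to be $B$.

If $\sigma,\tau\in S$ do not commute, then $a_\sigma$ and $a_\tau$ do not cross. So $-a_\sigma$ and $-a_\tau$ are disjoint, and $\sigma a_\tau\supset a_\sigma$. It follows that $C(\sigma,\tau)=\{(\sigma\tau)^na_\sigma:n\ge0\}$ is an infinite chain of roots of type $\sigma$, all containing $a_\sigma$.

If $s$ and $t$ do not commute, put $C=C(s,t)$ and $C'=C(t,s)$. Otherwise, since $r\geq5$, some $\sigma\in S$ commutes with neither. We then put $C=C(s,\sigma)$ and $C'=\sigma C(t,\sigma)$, whose members contain $a_\sigma$. In both cases all these roots are positive, and no member of $C$ is prenilpotent with a member of $C'$.

Let $A=\bigoplus_{a\in C}E_a$ and $A'=\bigoplus_{a\in C'}E_a$. Killing all the other $E_a$ gives a left inverse to the natural map $A*A'\to U$, which is therefore injective.

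The group $A$ is infinite and abelian of exponent $p$. Its image in a linear group of characteristic different from $p$ is diagonalizable over the algebraic closure, hence finite. So some $v\in A\setminus\{1\}$ is killed by every factor of characteristic different from $p$. Likewise, some $v'\in A'\setminus\{1\}$ is killed by every factor of characteristic different from $p'$. Every factor then kills $[v,v']$, which has infinite order in $A*A'$. $\square$
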